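# The constant in the approximation measure for $\theta$ and $e^\theta$

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

By the Hermite–Lindemann theorem, $(0,1)$ is the only algebraic point on the graph of the exponential function. One wants a lower bound for the distance from this graph to another algebraic point $(\beta,\alpha)$, in terms of degree and heights. We write $h(\xi)$ for the absolute logarithmic Weil height of an algebraic number $\xi$, and $L(\xi)$ for its length, so that $h(\xi)\le(\deg\xi)^{-1}\log L(\xi)$.

Let $\beta\ne0$, $D=[\mathbb Q(\alpha,\beta):\mathbb Q]$, $\log A\ge\max(h(\alpha),1/D)$, $\log B\ge h(\beta)$ and $E\ge e$. Nesterenko and Waldschmidt [NW 1996] proved that
$$|e^\theta-\alpha|+|\theta-\beta|\ge\exp\bigl(-211\,\mathcal A_0\mathcal B_0\mathcal C_0(\log E)^{-2}\bigr),\tag{1.1}$$
where, with $|\theta|_+=\max(1,|\theta|)$,
$$\mathcal A_0=D\log A+2E|\theta|+6\log E,\qquad \mathcal C_0=3.3D\log(D+2)+\log E,$$
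$$\mathcal B_0=D\bigl(\log B+\log\log A+4\log D+2\log(E|\theta|_+)+10\bigr).$$
As far as we know, this has remained the best explicit bound of this form covering all values of the parameters. We lower the constant to $7$ in the whole range. We then obtain the limiting constant $2$, which is best possible.

**Theorem 1 (Main Theorem).** *Let $\theta\in\mathbb C$, let $\alpha$ and $\beta\neq0$ be algebraic numbers, and let $\mathbb K=\mathbb Q(\alpha,\beta)$. Put $D=[\mathbb K:\mathbb Q]$ if $\mathbb K\subset\mathbb R$, and $D=\frac12[\mathbb K:\mathbb Q]$ otherwise. Let $\log A\ge h(\alpha)$, $\log B\ge h(\beta)$ and $E\ge e$, and define*
$$\mathcal A=D\log A+\tfrac34E|\theta|+\tfrac32\log E,\qquad \mathcal C=\tfrac54\log E+D\log\Bigl(1+\frac{250D}{\log E}\Bigr),$$
$$\mathcal B=D\Bigl(\log B+\log\frac{4\mathcal A\mathcal C}{\log E}\Bigr).$$
*Then*
$$|e^\theta-\alpha|+|\theta-\beta|\ge\exp\bigl(-7\,\mathcal A\mathcal B\mathcal C(\log E)^{-2}\bigr).$$

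The three factors increase with $D$, so in comparing with (1.1) we may take the full degree. Under the hypotheses of (1.1) we have $\mathcal A\le2E|\theta|_+D\log A$ and $\mathcal C\le7D^2\log E$. Hence $\mathcal B\le\mathcal B_0$. Also $\mathcal A\le\mathcal A_0$ and $\mathcal C\le1.55\,\mathcal C_0$. The exponent in (1.1) is therefore always divided by more than $19$, and by more than $99$ when $D$ is large in terms of $E$.

**Theorem 2.** *There is an effectively computable absolute constant $c$ with the following property. In the situation of Theorem 1, suppose that $\log E\ge D$, and put*
$$\omega=\frac D{\log E}+\frac{\log E}{\mathcal A}.$$
*Then*
$$|e^\theta-\alpha|+|\theta-\beta|\ge\exp\Bigl(-(2+c\,\omega^{1/3})\frac{\mathcal A\mathcal B}{\log E}\Bigr).$$
*The number $2$ cannot be replaced by a smaller one.*

For the last assertion take $\theta=\beta=1$, a convergent $\alpha=p/q$ of $e$, and $A=p$, $B=1$, $E=\log p/\log\log p$. As $q\to\infty$ we have $\omega\to0$ and $\mathcal A\mathcal B/\log E\sim\log q$, while $|e-\alpha|<q^{-2}$. The same example shows that the constant $7$ in Theorem 1 cannot be lowered below $8/5$.

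The Main Theorem gives the following measures of approximation.

**Theorem 3.** *Let $\xi$ be a real algebraic number of degree $d$, with $L(\xi)\le L$ and $L\ge3$. Then*

1) $|\log2-\xi|\ge\exp\{-950\,d^2(\log L+d\log d)(1+\log d)^{-1}\}$;

2) $|e-\xi|\ge\exp\{-500\,d^2(\log L+d)\}$;

3) $|\pi-\xi|\ge\exp\{-20.4\,d(\log L+d\log d)(1+\log d)\}$ *if $d$ is sufficiently large.*

We may assume $\xi\ne0$, and in each case $D=d$. For 1) take $\theta=\log2$, $\alpha=A=2$, $\beta=\xi$, $B=L^{1/d}$ and $E=ed$. Then
$$\mathcal A\le3.61d,\qquad\mathcal C\le6.78\,d\log E,\qquad \mathcal B\le\log L+d(4.6+2\log d)\le5.5(\log L+d\log d).$$
For 2) put $n=d+\log L$, and take $\theta=\beta=B=1$, $\alpha=\xi$, $A=L^{1/d}$ and $E=en$. Then $1.74\le\log E\le n$ and
$$\mathcal A\le4.54n,\qquad\mathcal C\le4.54\,d\log E,\qquad\mathcal B\le3.4\,d\log E.$$
For 3) take $\theta=\pi i/2$, $\alpha=i$, $\beta=i\xi/2$, $A=1$, $B=2L^{1/d}$ and $E=8$. Then $7\mathcal A(\log E)^{-2}<20.31$. As $d\to\infty$ we have $\mathcal C\sim d\log d$ and $\mathcal B=\log L+(1+o(1))d\log d$.

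From Theorem 2 we deduce two further measures.

**Theorem 4.** *Let $F\in\mathbb Z[X,Y]$ be irreducible, of degrees $d_1\ge1$ in $X$ and $d_2\ge1$ in $Y$. Let $\zeta=e^\theta$, where $\theta\ne0$ and $F(\zeta,\theta)=0$. For each $\varepsilon>0$ there are $\eta>0$ and $L_0$ such that*
$$|\zeta-\xi|\ge\exp\Bigl\{-(2+\varepsilon)d_1d_2\frac{(\log L)^2}{\log\log L}\Bigr\}$$
*whenever $L\ge L_0$ and $\xi$ is algebraic with $L(\xi)\le L$ and $\deg\xi\le\eta\log\log L$.*

By the Hermite–Lindemann theorem $\zeta$ is transcendental, so $\theta$ is a simple root of $F(\zeta,Y)$. For $\xi$ near $\zeta$, the polynomial $F(\xi,Y)$ therefore has a root $\beta\ne0$ with $|\beta-\theta|\ll|\xi-\zeta|$. Put $\alpha=\xi$.

The heights of the roots of $F(\xi,Y)$ have sum at most $d_1h(\xi)+O(1)$, and these roots include the conjugates of $\beta$ over $\mathbb Q(\xi)$. We may thus take $D\log A=d_2\log L$ and $D\log B=d_1\log L+O(\deg\xi)$. Now apply Theorem 2 with $E=\log L/\log\log L$, for which $\omega\le d_2\eta+o(1)$.

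**Theorem 5.** *Let $\beta\ne0$ be a real algebraic number of degree $k$, and let $d\ge1$ and $\varepsilon>0$. There is an effectively computable $L_0$ such that*
$$|e^\beta-\xi|\ge L^{-2k^2d-\varepsilon}$$
*whenever $L\ge L_0$ and $\xi$ is a real algebraic number with $\deg\xi\le d$ and $L(\xi)\le L$.*

Here we take $\theta=\beta$, $\alpha=\xi$, $D\log A=k\log L$, $\log B=h(\beta)$ and the same $E$. Then $\mathcal A\sim k\log L$, $\mathcal B\sim D\log E$ and $D\le kd$.

The shapes of the bounds in Theorem 3 are due to Feldman [F 1960] and Cijsouw [C 1974]. The constants in [NW 1996] are $151000$, $76000$ and $1.2\cdot10^6$ respectively. For $\pi$, Aleksentsev [A 1999] obtained $21.4708$, which we improve only for large $d$.

When the degree is small, Hermite–Padé approximants also give explicit bounds (see [KV 2011]), and Theorem 1 is not meant to supersede them in special cases. Galochkin and Godunova [GG 2020] proved Theorem 4 with $4$ in place of $2$, using a construction of Mahler. For $d=1$ in Theorem 5, Kappe [K 1966] had the exponent $4k^2-2k$. For general $d$ and $k\ge2$, the measure of Fischler and Rivoal [FR 2025] gives an exponent close to $(4k^2-2k)d$.

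Much stronger results have recently been found for rational approximations to a fixed logarithm ([O 2026], [LJZ 2026], [Ch 2026]). They do not provide a bound uniform in $\alpha$, $\beta$ and $D$.

Waldschmidt [W 2000] conjectures a bound $\exp(-cD^2h)$, where $h$ is the largest of $h(\alpha)$, $h(\beta)$, $|\theta|/D$ and $1/D$. We do not reach this. Our bounds still contain the product of the two heights, and the factor $1+\log d$ remains in the measure for $\pi$.

As in [NW 1996], we use Laurent's interpolation determinants [L 1994]. We differentiate across the exponential curve as well as along it. The size of the determinant can then tend to infinity with $\alpha$ and $\beta$ fixed, and its estimate involves the mean values of the degrees and of the orders of derivation. The weighted jets, and the truncation of the logarithm which they allow, follow the method of [O 2026]. The unequal multiplicities used for Theorem 2 are modelled on Dyson's method ([D 1947], [B 1982]).

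Section 2 contains the multiplicity estimate and §3 the analytic estimate. Denominators are treated in §4. In §5 we construct the determinant and apply the product formula. Theorems 1 and 2 are proved in §§6 and 7.

## §2. Multiplicity estimate

Fix a real number $\ell\ge1$, and give the monomial $z^ku^b$ the *weight* $k+\ell b$. The *index* of $P\in\mathbb C[X,Y]$ at $(\xi,\eta)\in\mathbb C\times\mathbb C^*$ is the least weight of a monomial occurring in the series
$$P(\xi+z+u,\ \eta e^z).\tag{2.1}$$
The operators $\delta=\partial_X+Y\partial_Y$ and $\vartheta=Y\partial_Y$ act on (2.1) as $\partial_z$ and $\partial_z-\partial_u$. They lower the index by at most $1$ and $\ell$ respectively.

**Lemma 1.** *Let $(\xi_s,\eta_s)$ be finitely many points of $\mathbb C\times\mathbb C^*$ with distinct $\xi_s$. Let $S,T$ be positive integers, and let real numbers $M_s$ satisfy*
$$0<M_s\le\ell T,\qquad\sum_sM_s^2\ge2\ell ST.$$
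*Suppose that $\deg_XP<S$ and $\deg_YP<T$, and that $P$ has index at least $M_s+T$ at each $(\xi_s,\eta_s)$. Then $P=0$.*

We use the elimination argument of [LMN 1995] and [NW 1996], keeping track of the transverse derivatives.

**Proof.** Suppose that $P=\sum_tQ_t(X)Y^t$ has exactly $n\ge1$ non-zero terms. We have $\delta^iP=\sum_tQ_{it}(X)Y^t$ with $Q_{it}=(d/dX+t)^iQ_t$. Let $\Delta=\det(Q_{it})$, where $0\le i<n$ and $t$ runs over the $n$ exponents.

The degree of $\Delta$ is at most $\sum_t\deg Q_t$. Its coefficient in that degree is the product of the leading coefficients of the $Q_t$ and the Vandermonde determinant $\det(t^i)$. Hence $\Delta\ne0$ and $\deg\Delta<nS$. Moreover
$$\det(\vartheta^b\delta^iP)_{0\le i,b<n}=\det(t^b)\,Y^{\sum t}\,\Delta(X).$$
Substitute $(X,Y)=(\xi_s+z,\eta_se^z)$. Since $i<T$, each entry in column $b$ vanishes at $z=0$ to order at least $\max(0,M_s-\ell b)$. This bound is non-increasing in $b$, and $n\le T$. Therefore
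$$\operatorname{ord}_{\xi_s}\Delta\ge\sum_{b=0}^{n-1}\max(0,M_s-\ell b)\ge\frac nT\int_0^T\max(0,M_s-\ell b)\,db=\frac{nM_s^2}{2\ell T}.$$
Summing over $s$ gives $\deg\Delta\ge nS$, a contradiction. ∎

## §3. Analytic upper bound

**Lemma 2.** *Let $E>1$ and $V,R,R',\rho,\rho'>0$. Let $F_1,\dots,F_L$ be entire functions on $\mathbb C^2$, with $|F_n(z,u)|\le B_n$ for $|z|\le R$, $|u|\le R'$. For $1\le m\le L$, let $k_m,b_m\ge0$ be integers, and let $(z_m,u_m)\in\mathbb C^2$ satisfy*
$$|z_m|+\rho\le R/E,\qquad|u_m|+\rho'\le R'e^{-V}.$$
*Let $a_{mn}$ be the coefficient of $z^{k_m}u^{b_m}$ in $F_n(z_m+z,u_m+u)$. Then*
$$\log|\det(a_{mn})|\le-\tfrac23L\sqrt{2LV\log E}+\sum_n\log B_n-\sum_m(k_m\log\rho+b_m\log\rho')+O(L\log2L),$$
*where the implied constant depends only on $E$ and $V$.*

**Proof.** Expand $F_n$ in the monomials $(z/R)^i(u/R')^j$. Its coefficients have absolute value at most $B_n$. Put $w_{ij}=i\log E+jV$. By Cauchy's inequality, the Taylor coefficient of order $(k_m,b_m)$ of such a monomial at $(z_m,u_m)$ has absolute value at most $\rho^{-k_m}\rho'^{-b_m}e^{-w_{ij}}$.

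The Cauchy–Binet formula, which here converges absolutely, gives
$$|\det(a_{mn})|\le(L!)^2\prod_nB_n\prod_m\rho^{-k_m}\rho'^{-b_m}\sum_Ie^{-w(I)}.$$
Here $I$ runs over the sets of $L$ distinct pairs $(i,j)$, and $w(I)=\sum_Iw_{ij}$.

At most $(x+V+\log E)^2/(2V\log E)$ pairs satisfy $w_{ij}\le x$. So the $n$-th smallest $w_{ij}$ is at least $\sqrt{2nV\log E}-V-\log E$, and
$$w(I)\ge w_0:=\tfrac23L\sqrt{2LV\log E}-L(V+\log E).$$
It follows that
$$\sum_Ie^{-w(I)}\le e^{-(1-1/L)w_0}\Bigl(\sum_{i,j}e^{-w_{ij}/L}\Bigr)^L.$$
The inner sum is $O(L^2)$, and the lemma follows. ∎

## §4. The truncated logarithm

This section takes the place of Feldman's binomial polynomials. Define
$$\operatorname{Log}y=\sum_{1\le j\le\ell}(-1)^{j-1}y^j/j.$$
The substitution $z=\log(1+y)$, $u=w+\operatorname{Log}y-\log(1+y)$ turns (2.1) into the polynomial
$$P\bigl(\xi+\operatorname{Log}y+w,\ \eta(1+y)\bigr).\tag{4.1}$$
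Give $y$ and $w$ the weights $1$ and $\ell$. The substitution turns $z^ku^b$ into $y^kw^b$ plus terms of larger weight. Thus the coefficient of $y^kw^b$ in (4.1) equals that of $z^ku^b$ in (2.1), plus a fixed linear combination of coefficients of (2.1) of smaller weight.

Let $\Lambda$ be von Mangoldt's function and $\psi(x)=\sum_{n\le x}\Lambda(n)$. We use the inequality $\psi(x)<1.04x$, valid for all $x>0$ ([RS 1962], Theorem 12).

**Lemma 3.** *Let $H>0$. For each prime $p$, let $q_p$ be the least of $p,p^2,\dots$ that exceeds $H$. Put $m_p=q_p/p$. Put $\varrho_p=p^{-1/q_p}$ if $q_p\le\ell$, and $\varrho_p=1$ otherwise. Then*
$$\varrho_p^{\,j}/|j|_p\le m_p\qquad(1\le j\le\ell),\tag{4.2}$$
*and $\sum_p\log m_p=\psi(H)$. The sum $-\sum_p\log\varrho_p$ is zero if $H>\ell$, and is at most $\log(\ell/H)+1.04$ if $H\le\ell$.*

**Proof.** If $1/|j|_p<q_p$, then (4.2) is clear. Otherwise $1/|j|_p=q_pp^n$ with $n\ge0$. In that case $q_p\le\ell$ and $\varrho_p^{\,j}\le p^{-p^n}\le p^{-n-1}$, which gives (4.2). The formula for $\sum\log m_p$ is immediate.

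Put $f(x)=\sum_{n\le x}\Lambda(n)/n$. For $H\le\ell$ we have $-\sum\log\varrho_p\le f(\ell)-f(H)$. It suffices to show that
$$f(x)\ge\log x-1\quad(x>0),\qquad f(x)\le\log x+0.04\quad(x\ge1).$$
For an integer $m\ge1$, the identity $\log m!=\sum_{n\le m}\Lambda(n)[m/n]$ gives
$$(m+1)f(m)-\psi(m)\le\log m!\le mf(m).$$
The lower bound for $f$ follows from $m!\ge((m+1)/e)^m$. For $m\ge7$, the upper bound follows from $\log m!\le(m+\frac12)\log m-m+1$ and $\psi(m)<1.04m$. For $m\le6$ one checks directly that $f(m)\le\log m$. ∎

Inequality (4.2) also holds with $\varrho_p=m_p=p^{-1/(p-1)}$, because $\operatorname{ord}_pj\le(j-1)/(p-1)$.

## §5. The determinant and the product formula

Let $\alpha\beta\ne0$, and let $\mathbb K$ and $D$ be as in Theorem 1. Fix an integer $J\ge2$ and positive real numbers $S,T,M_0,\dots,M_{J-1}$ with
$$\sum_sM_s^2=2\ell ST,\qquad M_s<\ell T.\tag{5.1}$$
The integer $N$ will tend to infinity with everything else fixed. The symbol $o(1)$ refers to this limit.

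For $0\le s<J$ and $k,b\ge0$, let $\varphi_{skb}(P)$ be the coefficient of $z^ku^b$ in $P(s\beta+z+u,\alpha^se^z)$. Consider the matrix with rows $(s,k,b)$, columns $(\tau,t)$ and entries
$$\varphi_{skb}(X^\tau Y^t)\in\mathbb K,\qquad0\le\tau<[NS],\quad0\le t<[NT].$$
It has $L=[NS][NT]$ columns.

**Lemma 4.** *For large $N$ there is a set $\mathcal R$ of $L$ rows with non-zero determinant $\mathcal D$, such that:*

(i) *every row in $\mathcal R$ satisfies $k+\ell b<N(M_s+T)$;*

(ii) *for fixed $0<\sigma\le1$, at least $(\sigma^2-o(1))L$ rows in $\mathcal R$ satisfy $k+\ell b<\sigma N(M_s+T)$;*

(iii) *$\mathcal D$ is unchanged if we add to each row $(s,k,b)$ in $\mathcal R$ a linear combination of rows $(s,k',b')$ with $k'+\ell b'<k+\ell b$, whether or not these belong to $\mathcal R$.*

**Proof.** Order the rows by increasing $(k+\ell b)/(M_s+T)$, breaking ties arbitrarily. Retain a row when it is not a linear combination of the preceding ones.

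For fixed $\sigma$ and large $N$, Lemma 1 applies to the points $(s\beta,\alpha^s)$ with the parameters $[\sigma NS]$, $[\sigma NT]$ and $\sigma NM_s$. Hence the rows with $k+\ell b<\sigma N(M_s+T)$ have rank at least $[\sigma NS][\sigma NT]$. This proves (ii). The case $\sigma=1$ shows that exactly $L$ rows are retained, and proves (i).

Any row preceding a given retained row lies in the span of the earlier retained rows. This proves (iii). ∎

Put $t_0=([NT]-1)/2$. Each term in the expansion of $\mathcal D$ corresponds to a bijection between $\mathcal R$ and the columns. Define
$$\bar k=\frac1{NL}\sum_{\mathcal R}k,\qquad\bar b=\frac1{NL}\sum_{\mathcal R}b,\qquad\bar\tau=\frac1{NL}\max\sum_{s\ne0}\tau,\qquad G=\frac1{NL}\max\Bigl|\sum s(t-t_0)\Bigr|.$$
The maxima are over these bijections, and the last two sums are over matched rows and columns. We also have
$$\frac1{NL}\sum_{(\tau,t)}\tau=\frac S2+o(1),\qquad\frac1{NL}\sum_{(\tau,t)}|t-t_0|=\frac T4+o(1),\qquad\sum_{(\tau,t)}(t-t_0)=0.\tag{5.2}$$

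**Lemma 5.** *Suppose that $e^{\theta'}=\alpha$ and $|\beta-\theta'|\le e^{-V}$, where $V>0$. Let $0<\varrho_p\le1$ and $m_p>0$ be any numbers satisfying (4.2), equal to $1$ for all but finitely many $p$. Let $r>0$ and $E_1>1$, and put*
$$\Sigma=-\sum_p\log\varrho_p,\qquad\Sigma'=\sum_p\log_+(1/m_p),\qquad R=\tfrac12(J-1)E_1|\theta'|+r,$$
*where $\log_+x=\log\max(1,x)$. Then*
$$\begin{aligned}\tfrac23\sqrt{2STV\log E_1}\le{}&\bar k\bigl(\log E_1+D(\Sigma-\log r)\bigr)+\bar b\,(V+D\Sigma')\\&+\tfrac12DS\Bigl(\log(R+J)+\sum_p\log m_p\Bigr)+D\bar\tau\bigl(h(\beta)+\Sigma'\bigr)\\&+\tfrac14DrT+\tfrac18(J-1)E_1|\theta'|T+2DG\,h(\alpha)+o(1).\end{aligned}\tag{5.3}$$

**Proof.** For each place $v$ of $\mathbb K$, let $|\cdot|_v$ extend the usual or the $p$-adic absolute value of $\mathbb Q$. Let $v_0$ be the place given by the inclusion $\mathbb K\subset\mathbb C$. Let $d_v$ be the local degree at $v$ divided by the local degree at $v_0$. The $d_v$ above any one place of $\mathbb Q$ have sum $D$, and for $x\in\mathbb K^*$
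$$\sum_vd_v\log_+|x|_v=Dh(x),\qquad\sum_vd_v\bigl|\log|x|_v\bigr|=2Dh(x).$$
For every bijection, $\sum st=g+\sum s(t-t_0)$, where $g=t_0\sum_{\mathcal R}s$. Put
$$e_v=(NL)^{-1}\log\bigl(|\mathcal D|_v|\alpha|_v^{-g}\bigr).$$
The product formula gives $\sum_vd_ve_v=0$. We bound each $e_v$ from above.

a) *The places above a prime $p$.* By §4 and Lemma 4(iii), we may take as entries of $\mathcal D$ the coefficients of $y^kw^b$ in
$$(s\beta+\operatorname{Log}y+w)^\tau\alpha^{st}(1+y)^t.$$
Use the Gauss norm with radii $\varrho_p$ for $y$ and $\min(1,m_p)$ for $w$. The norm of $1+y$ is $1$. By (4.2), the norm of $s\beta+\operatorname{Log}y+w$ is at most $m_p$ if $s=0$. Otherwise it is at most $m_p\max(1,1/m_p)\max(1,|\beta|_v)$. Hence
$$e_v\le-\bar k\log\varrho_p+(\bar b+\bar\tau)\log_+\frac1{m_p}+\Bigl(\frac S2+o(1)\Bigr)\log m_p+\bar\tau\log_+|\beta|_v+G\bigl|\log|\alpha|_v\bigr|.$$
The right side vanishes outside a fixed finite set of places.

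b) *The archimedean places other than $v_0$.* By Lemma 4(iii), we may multiply all the series by $e^{-t_0z}$. The entries become the coefficients of $z^ku^b$ in
$$(s\beta+z+u)^\tau\alpha^{st}e^{(t-t_0)z}.$$
Apply Cauchy's inequality on $|z|\le r$, $|u|\le1$. Since $\log L!=o(NL)$, we obtain
$$e_v\le-\bar k\log r+\tfrac12S\log(R+J)+\bar\tau\log_+|\beta|_v+\tfrac14rT+G\bigl|\log|\alpha|_v\bigr|+o(1).$$

c) *The place $v_0$.* Put $s_0=(J-1)/2$. Make the change used in b), and also replace $X^\tau Y^t$ by $(X-s_0\beta)^\tau Y^t$. This is a unitriangular change of columns. Define
$$F_{\tau t}(z,u)=(z+u)^\tau e^{(t-t_0)z},\qquad z_s=(s-s_0)\theta',\qquad u_s=(s-s_0)(\beta-\theta').$$
Each entry is now $e^{\theta'(t_0s+s_0(t-t_0))}$ times the coefficient of $z^ku^b$ in $F_{\tau t}(z_s+z,u_s+u)$. By (5.2), the scalar factors contribute $|\alpha|^g$ to $|\mathcal D|$.

Apply Lemma 2 with $E_1$ in place of $E$, and with
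$$R'=J,\qquad\rho=r/E_1,\qquad\rho'=e^{-V},\qquad B_{\tau t}=(R+J)^\tau e^{R|t-t_0|}.$$
It gives
$$e_{v_0}\le-\tfrac23\sqrt{2STV\log E_1}+\bar k\log(E_1/r)+\bar bV+\tfrac12S\log(R+J)+\tfrac14RT+o(1).$$
Adding the bounds a), b) and c) with the weights $d_v$ proves (5.3). ∎

## §6. Proof of the Main Theorem

Write $x=\log E$. Note that $\mathcal A\ge\frac32x$ and $\mathcal C\ge\frac54x$.

a) *Passage to a logarithm of $\alpha$.*

**Lemma 6.** *Suppose that $|e^\theta-\alpha|+|\theta-\beta|<e^{-U}$ with $U\ge2\mathcal A\mathcal B/x$. Then $\mathcal B\ge x$, and $\alpha$ has a logarithm $\theta'$ such that*
$$|\beta-\theta'|\le2e^{|\theta|-U},\qquad|\theta'|\le\Bigl(1+\frac x{4\mathcal C}\Bigr)|\theta|.$$

**Proof.** We have $U\ge3\mathcal B$ and $e^{\mathcal B}\ge4B^D\mathcal A\mathcal C/x\ge5\mathcal AB^D$. The product formula gives $|\beta|\ge B^{-D}$, so $|\theta|\ge\frac12B^{-D}$. Therefore
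$$E\le\tfrac43\mathcal A/|\theta|\le\tfrac83\mathcal AB^D\le e^{\mathcal B}.$$
This is the first assertion. It implies $U\ge2\mathcal A\ge4|\theta|$, whence
$$|\alpha e^{-\theta}-1|\le e^{|\theta|-U}\le e^{-2\mathcal B}<\tfrac12.$$
Take $\theta'=\theta+\log(\alpha e^{-\theta})$, with the principal logarithm. Then $|\theta'-\theta|\le2e^{|\theta|}|e^\theta-\alpha|$, which gives the bound for $|\beta-\theta'|$. It also gives
$$|\theta'-\theta|/|\theta|\le4B^De^{-2\mathcal B}\le e^{-\mathcal B}\le x/(4\mathcal C).\qquad∎$$

Assume that Theorem 1 fails. Then Lemma 6 applies with $U=7\mathcal A\mathcal B\mathcal C/x^2$.

b) *Choice of the parameters.* Put $\kappa=D/x$. Let $J$ be the least integer with $J\ge4+4\kappa\log(1+250\kappa)$, and put $\lambda=Jx/4$. Then
$$x+D\log(1+250\kappa)\le\lambda\le\mathcal C.\tag{6.1}$$
Define
$$S=\frac{J\mathcal A}3,\qquad T=\mathcal B,\qquad M_0=\dots=M_{J-1}=M=\frac{2.14\,\mathcal A\mathcal B}x,$$
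$$\ell=\frac{3M^2}{2\mathcal A\mathcal B}=\frac{6.8694\,\mathcal A\mathcal B}{x^2},\qquad V=\lambda\ell,\qquad H=\frac{\mathcal B}{15D},\qquad r=\frac{J\mathcal A}{22D}.$$
Since $\mathcal B\ge x$, we have $\ell\ge1$ and $\ell T/M=3.21\mathcal B/x>1$. Also $JM^2=2\ell ST$, so (5.1) holds.

The function $\frac54x+\log(1+250/x)$ increases for $x\ge1$. Hence $\mathcal C\ge6.7$ and $\mathcal B\ge\log(6\mathcal C)\ge3.68$. As $E/x^2\ge1.84$, we find
$$U-V\ge0.13\,\mathcal B\Bigl(\frac{3E\mathcal C}{4x^2}|\theta|+\frac{3\mathcal C}{2x}\Bigr)\ge|\theta|+\log2.$$
Thus $|\beta-\theta'|\le e^{-V}$. Since $J\le4\mathcal C/x$, Lemma 6 also gives $(J-1)|\theta'|\le J|\theta|$.

We apply Lemma 5 with $E_1=E$ and with the numbers $\varrho_p,m_p$ of Lemma 3. Then $\Sigma'=0$, and the left side of (5.3) equals $\frac43\lambda M$.

c) *The orders of derivation.* We claim that
$$\Sigma-\log r\le\log(1+250\kappa).$$
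The function $1/\kappa+\log(250\kappa)$ has its minimum at $\kappa=1$. Hence $J\ge4\kappa(1+\log250)>26\kappa$. If $H\le\ell$, Lemma 3 gives
$$\frac{e^\Sigma}r\le\frac{e^{1.04}\ell}{Hr}\le\frac{6414\,\kappa^2}J<250\kappa.$$
If $H>\ell$, then $\Sigma=0$ and $r\ge1.5J/(22\kappa)>1$. This proves the claim.

Integrating Lemma 4(ii) over $\sigma$, we obtain
$$\bar k+\ell\bar b\le(M+T)\int_0^1(1-\sigma^2)\,d\sigma+o(1)=\tfrac23(M+T)+o(1).$$
By the claim and (6.1), the first line on the right of (5.3) is at most
$$\tfrac23\lambda(M+T)+o(1).\tag{6.2}$$

d) *The degrees.* From $E|\theta|\le\frac43\mathcal A-2$ we get
$$R+J\le\tfrac23J\mathcal A+r\le J\mathcal A\le4\mathcal A\mathcal C/x.$$
Since $\bar\tau\le S/2$, the second line of (5.3) is at most
$$\tfrac12S(\mathcal B+1.04DH)\le\frac{J\mathcal B}6\cdot1.0694\,\mathcal A.\tag{6.3}$$

By Lemma 4(i), the number of rows of $\mathcal R$ with a given $s$ is at most $\bigl(J^{-1}(1+T/M)^2+o(1)\bigr)L$. By (5.2), we may replace $s$ by $s-(J-1)/2$ in the definition of $G$. The variance of $n$ consecutive integers is less than $n^2/12$, so the Cauchy–Schwarz inequality gives
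$$G\le\frac{JT}{12}\Bigl(1+\frac TM\Bigr)+o(1).$$
Here $T/M\le x/(2\mathcal A)$, and $Dh(\alpha)\le D\log A\le\mathcal A$. The third line of (5.3) is therefore at most
$$\frac{J\mathcal B}6\Bigl(0.0682\,\mathcal A+\tfrac34E|\theta|+D\log A+\tfrac12x\Bigr)+o(1).\tag{6.4}$$

e) *End of the proof.* We have
$$\tfrac43\lambda M-\tfrac23\lambda(M+T)=\frac{J\mathcal B}6(2.14\,\mathcal A-x).$$
Insert (6.2)–(6.4) in (5.3), let $N\to\infty$, and divide by $J\mathcal B/6$. The result is
$$2.14\,\mathcal A\le1.1376\,\mathcal A+D\log A+\tfrac34E|\theta|+\tfrac32x=2.1376\,\mathcal A.$$
This is impossible, and Theorem 1 is proved. ∎

## §7. Proof of Theorem 2

We now use only the points $(0,1)$ and $(\beta,\alpha)$, and place nearly all the rows at the first. All implied constants in this section are absolute and effective. Let $c_1>1$ be a large absolute constant, to be fixed at the end, and let $c$ be large in terms of $c_1$.

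The hypothesis $\log E\ge D$ gives $\mathcal C\le7\log E$. So Theorem 1 proves the assertion when $\omega\ge c_1^{-3}$, provided that $c\ge49c_1$. Suppose that $\omega<c_1^{-3}$ and that the assertion fails. Then Lemma 6 applies with $U=(2+c\omega^{1/3})\mathcal A\mathcal B/\log E$.

a) *Choice of the parameters.* Put
$$E_1=\frac E{\log E},\qquad\lambda=\log E_1,\qquad\gamma=1+c_1\omega^{1/3}<2,\qquad\mu=\omega^{2/3}.$$
Then $\frac12\log E\le\lambda\le\log E$ and $(\log E)/\lambda=1+O(\omega^{1/2})$. Take $J=2$ and
$$S=\mathcal A,\qquad T=\mathcal B,\qquad V=\frac{2\gamma^2\mathcal A\mathcal B}\lambda,\qquad\ell=\frac V\lambda,\qquad M=\frac{2\gamma\mathcal A\mathcal B}\lambda,$$
$$M_0=M\sqrt{1-\mu},\qquad M_1=M\sqrt\mu,\qquad r=\frac{\mathcal A}\lambda,\qquad H=\frac{\mathcal B}\lambda.$$
We have $r\ge1$, $H\ge1$ and $\ell=2\gamma^2rH$. Moreover $M^2=2\ell ST$ and $\ell T=\gamma HM>M$, so (5.1) holds.

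Since $|\theta|+\log2=O(\omega\mathcal A)$ and $\mathcal B\ge\log E$, we have $U\ge V+|\theta|+\log2$ once $c$ is large. Hence $|\beta-\theta'|\le e^{-V}$. We also have $E_1|\theta'|\le3r$, so $R+J=O(r)$.

Put $W=\lambda M=2\gamma\mathcal A\mathcal B$. We shall use the relations
$$T/M\le\omega,\qquad DM=O(\omega W),\qquad S\le SH=rT\le M.\tag{7.1}$$

For $p\le H$, take $\varrho_p$ and $m_p$ from Lemma 3. These primes have $q_p\ge p^2$, so they contribute $O(1)$ to $\Sigma$. For $H<p\le\ell$ take $\varrho_p=m_p=p^{-1/(p-1)}$, and for $p>\ell$ take $\varrho_p=m_p=1$. Mertens' estimate $\sum_{p\le y}(\log p)/(p-1)=\log y+O(1)$ gives
$$\Sigma=\log r+O(1),\qquad\Sigma'=\log r+O(1),\qquad\log(R+J)+\sum_p\log m_p=O(H).\tag{7.2}$$

b) *Estimation of the terms of* (5.3). The left side is $\frac23W$. Summing $k+\ell b$ over all the rows allowed by Lemma 4(i), we obtain
$$\bar k\lambda+\bar bV\le\frac23W\sum_{s=0}^1\Bigl(\frac{M_s+T}M\Bigr)^3+o(1)=W\Bigl(\frac23-\mu+O(\omega)\Bigr)+o(1).\tag{7.3}$$
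By the same property, the proportion of rows of $\mathcal R$ with $s=1$ is at most $\nu+o(1)$, where
$$\nu=(M_1+T)^2/M^2=\mu+O(\omega).$$
Thus $\bar\tau\le\nu S+o(1)$ and $2G\le\nu T+o(1)$. By (7.2) and $r\le\mathcal A$, we have $D(h(\beta)+\Sigma')\le\mathcal B+O(D)$. With (7.1) this yields
$$D\bar\tau\bigl(h(\beta)+\Sigma'\bigr)+2DG\,h(\alpha)\le2\mu\mathcal A\mathcal B+O(\omega W)+o(1).\tag{7.4}$$

Finally, $\bar k=O(M)$, $\bar b=O(M/\ell)$ and $\Sigma'=O(\ell)$. By (7.1) and (7.2), each remaining term on the right of (5.3) is $O(DM)$, and hence $O(\omega W)$.

c) *End of the proof.* Insert (7.3) and (7.4) in (5.3), let $N\to\infty$, and divide by $W$. We obtain $\mu\le\mu/\gamma+O(\omega)$. Since $\gamma<2$ and $\mu=\omega^{2/3}$, this gives
$$c_1\omega^{1/3}=\gamma-1\le c_2\omega^{1/3},$$
where the absolute constant $c_2$ does not depend on $c_1$. Choosing $c_1>c_2$ gives a contradiction, and Theorem 2 is proved. ∎
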